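\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathcal{S}}
\let\emptyset\varnothing

\begin{document}

\title{Antichains and chain-free families of fixed diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest size of a family in $2^{[n]}$ with diameter at most $d$ and no chain of $\ell+1$ sets: exactly when $n\ge Kd$ for an absolute constant $K$, and up to a constant factor for all $n>d$. We also prove Frankl's conjecture on $t$-intersecting $k$-Sperner families with $n+t$ even, for all $n$.
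\end{abstract}

\section{Introduction}

Sperner's theorem bounds the size of an antichain, and Kleitman's theorem bounds the size of a family of small diameter. The standard proofs do not combine: compressions create chains, and pushing sets to another layer can increase the diameter. Frankl~\cite{frankldiam} made two conjectures about families satisfying both kinds of restriction. He proved the first, on antichains, when $n$ is at least quadratic in the diameter $d$. Wagner~\cite{wagner} refuted the second, on longer chains, for odd $d$, and suggested the correct answer for $3$-chains.

We solve the problem for all chain lengths at once when $n$ is linear in $d$.
\begin{itemize}
\item In Section~\ref{sec:basics} we collect the known results that we use.
\item In Section~\ref{sec:results} we state and prove our results.
\begin{itemize}
\item In~\ref{subsec:exact}--\ref{subsec:odd} we give the exact answer for $n\ge Kd$. In this range it proves Frankl's first conjecture, the even case of his second, and Wagner's suggestion.
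\item In~\ref{subsec:all} we show that both conjectured bounds hold up to an absolute constant factor for every $n>d$, and that the first is exact for even $d$ close to $n$.
\item In~\ref{subsec:union} we prove the even case of the second conjecture for every $n$ when unions, rather than distances, are bounded. This settles another conjecture of Frankl~\cite{franklmilner}.
\end{itemize}
\end{itemize}
We do not prove the first conjecture for all $n>d$; see Section~\ref{sec:conc}.

\section{Basics on distances and shadows}\label{sec:basics}

The distance between $A,B\subseteq[n]$ is $|A\triangle B|$, and the \emph{diameter} of a family is the largest distance between two of its members. We write $\B_r(C)$ and $\Sp_r(C)$ for the ball and the sphere of radius $r$ about $C$, and $\Gamma_t(\F)$ for the family of sets within distance $t$ of some member of $\F$. For a $k$-uniform family $\A$, let $\partial^t\A$ be the family of $(k-t)$-sets contained in a member of $\A$, and $\partial\A=\partial^1\A$. We set $\binom ni=0$ for $i<0$.

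\begin{theorem}[Kleitman~\cite{kleitman}]\label{thm:kleitman}
A family in $2^{[n]}$ of diameter at most $2r$ has at most $\sum_{i\le r}\binom ni$ members.
\end{theorem}

If the diameter is at most $2r+1$, then the sets of even size and the sets of odd size each form a family of diameter at most $2r$, so twice this bound holds.

The \emph{simplicial order} lists sets by size, and lexicographically within each size.

\begin{theorem}[Harper~\cite{harper}]\label{thm:harper}
Among families in $2^{[n]}$ of a given size, the initial segment of the simplicial order minimizes $|\Gamma_t(\F)|$ for every $t$.
\end{theorem}

\begin{theorem}[Katona~\cite{katona}]\label{thm:katona}
If any two members of a uniform family $\A$ share at least $t$ elements, then $|\partial^t\A|\ge|\A|$.
\end{theorem}

Applying the Kruskal--Katona theorem to the complements of the members of $\A'$ gives the following.

\begin{theorem}[\cite{katonakk,kruskal}]\label{thm:kk}
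Let $\A\subseteq\binom{[m]}a$ and $\A'\subseteq\binom{[m]}b$ be cross-intersecting, with $m\ge a+b$ and $1\le i\le b$. If $|\A'|\ge\binom{m-i}{b-i}$, then $|\A|\le\binom ma-\binom{m-i}a$. In particular, if $a=b$, then $\min\{|\A|,|\A'|\}\le\binom{m-1}{a-1}$.
\end{theorem}

\begin{theorem}[Frankl--Wang~\cite{franklwang}]\label{thm:diversity}
If $n>36k$ and $\A\subseteq\binom{[n]}k$ is intersecting, then some element lies in all but at most $\binom{n-3}{k-2}$ members of $\A$.
\end{theorem}

\section{Main results}\label{sec:results}

\subsection{The exact answer in a linear range}\label{subsec:exact}

Call a family \emph{$\ell$-Sperner} if it contains no chain of $\ell+1$ sets. Let $f(n,d,\ell)$ be the largest size of an $\ell$-Sperner family in $2^{[n]}$ of diameter at most $d$, and put $r=\lfloor d/2\rfloor$.

\begin{conjecture}[Frankl~\cite{frankldiam}]\label{conj:frankl}
If $n>d$, then $f(n,d,1)=\binom nr$.
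\end{conjecture}

This would extend Milner's theorem~\cite{milner}, and it was also asked by \v{S}ileikis~\cite[Section~11.2]{problems}. The best previous range that we know for general $d$ is the following.

\begin{theorem}[Frankl~\cite{frankldiam}, see~\cite{wagner}]\label{thm:frankl}
Conjecture~\ref{conj:frankl} holds for $n\ge6(r+1)^2$.
\end{theorem}

For $d=2r$ Frankl needs only $n\ge r(r+2)$. Ge, Xu and Zhao~\cite{gxz} recently obtained the bound $\binom nr$ for all $n\ge 2r-1$, under the stronger hypothesis that $|A\setminus B|\le r$ for all members $A,B$.

Frankl's second conjecture was that $f(n,d,\ell)=\sum_{i=r-\ell+1}^r\binom ni$ for $n>d\ge\ell$. Wagner~\cite{wagner} observed that for odd $d$ and $\ell=2$ one does better with the $r$-th layer and a star on the layer above. He suggested that this is optimal for $n\ge n_0(d)$. Our main theorem covers all these cases.

\begin{theorem}\label{thm:main}
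There is an absolute constant $K$ such that, for all $d,\ell\ge1$ and $n\ge Kd$,
\[
f(n,d,\ell)=\begin{cases}
\displaystyle\sum_{i=r-\ell+1}^r\binom ni&\text{if $d$ is even or $\ell=1$},\\[4mm]
\displaystyle\binom{n-1}r+\sum_{i=r-\ell+2}^r\binom ni&\text{if $d$ is odd and $\ell\ge2$}.
\end{cases}
\]
\end{theorem}

The first value is attained by $\ell$ consecutive layers. The second is attained by $\ell-1$ layers together with all $(r+1)$-sets containing a fixed element. The case $d=1$ is trivial, so it remains to prove the upper bound for $r\ge1$.

Until the end of Section~\ref{subsec:odd} we write
\[
N=\binom nr,\qquad \rho=\frac rn,
\]
and assume that $\rho$ is below a sufficiently small absolute constant. All constants hidden in $O(\cdot)$ are absolute. We often use
\[
\binom{n-1}{r-1}=\rho N,\qquad \binom n{r-i}\le(2\rho)^iN,\qquad \binom{n-i}r\ge(1-i\rho)N.
\]

\subsection{Three lemmas on balls}\label{subsec:balls}

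The first two lemmas show that a large family of small diameter is close to a ball. The plan of undoing compressions one at a time, and restoring the error by a local estimate after each step, follows Keevash and Long~\cite{keevashlong}; see also Frankl~\cite{franklstab}.

\begin{lemma}\label{lem:outside}
Let $d'\in\{2r,2r+1\}$, and let $\A\subseteq\Sp_r(C)$ have size $(1-\delta)N\ge N/4$. Let $\OO$ be a family of sets outside $\B_{d'-r}(C)$, each within distance $d'$ of every member of $\A$. Then $|\OO|\le(\rho\delta)^{10}N$.
\end{lemma}

\begin{proof}
We may assume that $C=\emptyset$ and $\OO\ne\emptyset$. Members of $\OO$ have size at most $3r+1$. Let $\E$ consist of the sets of size at most $r$ that are at distance more than $d'$ from some member of $\OO$, and let $\E_a$ be its $a$-th layer. Then $|\E_r|\le\delta N$.

If $a<r$ and $X\in\E_a$ is too far from $Y\in\OO$, then so is $X\cup\{x\}$ for every $x\notin X\cup Y$. Hence $(n-4r)|\E_a|\le r|\E_{a+1}|$, and
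\begin{equation}\label{eq:E}
|\E|\le\tfrac{16}{15}\delta N\le\tfrac45N.
\end{equation}

Put $k=d'-r+1$, $t=n-d'-1$ and $\mathcal G=\B_{k-1}(\emptyset)\cup\OO$. A set lies in $\Gamma_t(\mathcal G)$ exactly when its complement is at distance more than $d'$ from a member of $\mathcal G$. Such a complement has size more than $r$ or lies in $\E$. Thus $|\Gamma_t(\mathcal G)|\le|\B_{n-r-1}(\emptyset)|+|\E|$.

Let $i\in\{0,\dots,k\}$ be minimal with $|\OO|\ge\binom{n-i}{k-i}$. The initial segment of size $|\mathcal G|$ contains $\B_{k-1}(\emptyset)$ and all $k$-sets containing $[i]$. Its $t$-neighbourhood therefore contains $\B_{n-r-1}(\emptyset)$ and all $(n-r)$-sets containing $[i]$. By Theorem~\ref{thm:harper},
\[
|\E|\ge\binom{n-i}r\ge\max\{1-i\rho,\,2^{-i}\}\,N.
\]
With~\eqref{eq:E} this gives $i\ge1/(5\rho)$ and $\delta\ge2^{-i-1}$. By the minimality of $i$,
\[
|\OO|<\binom{n-i+1}{k-i+1}\le\binom n{r+3-i}\le(2\rho)^{i-3}N\le(2^{-i-1}\rho)^{10}N,
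\]
where the last step holds because $\rho$ is small and $i\ge1/(5\rho)$.
\end{proof}

\begin{lemma}\label{lem:centre}
If $\F$ has diameter at most $2r$ and $|\F|\ge N/2$, then there is a set $C$ with $|\F\cap\Sp_r(C)|\ge|\F|-O(\rho)N$.
\end{lemma}

\begin{proof}
Call $C$ a \emph{centre} of $\F$ if $|\F\cap\Sp_r(C)|\ge N/4$. In that case at most $\rho^{10}N$ members lie outside $\B_r(C)$ by Lemma~\ref{lem:outside}, and $O(\rho)N$ lie in $\B_{r-1}(C)$. So every centre satisfies the conclusion, and it suffices to find one.

The down-compression $T_x$ replaces each $A\in\F$ by $A\setminus\{x\}$, unless that set is already present. It preserves the size and does not increase the diameter~\cite{kleitman}. Repeated compressions lead to a down-set $\D$. For $A,B\in\D$ we have $B\setminus A\in\D$, so $|A\cup B|\le2r$. Two members of size $r+j$ thus share at least $2j$ elements, and Theorem~\ref{thm:katona} shows that there are at most $\binom n{r-j}$ such members. So only $O(\rho)N$ members of $\D$ have size other than $r$, and $\emptyset$ is a centre of $\D$.

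It remains to show that $\F$ has a centre whenever $T_x\F$ has a centre $C$. By the first paragraph, $|T_x\F\cap\Sp_r(C)|\ge0.45N$. Let $\A$ and $\A'$ consist of the $r$-sets $X\not\ni x$ with $X\triangle C\in\F$ and with $X\triangle C\triangle\{x\}\in\F$, respectively. Then $|\A|+|\A'|\ge(0.45-\rho)N$. The two families are cross-intersecting, since $\F$ has no pair at distance $2r+1$. By Theorem~\ref{thm:kk} the smaller has size at most $\rho N$. Hence $C$ or $C\triangle\{x\}$ is a centre of $\F$.
\end{proof}

Next we bound chain-free families inside a ball with an arbitrary centre. (Williams~\cite{williams} determined the exact width of such a ball; we need a bound that accounts for missing sets.) The \emph{double ball} is
\[
\B_r(C,z)=\B_r(C)\cup\B_r(C\triangle\{z\})=\{A:|(A\triangle C)\setminus\{z\}|\le r\}.
\]
Its \emph{shell} consists of the sets for which equality holds. The shell has two \emph{halves}, according to whether $z\in A$.

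\begin{lemma}\label{lem:inside}
Let $\F$ be $\ell$-Sperner.
\begin{enumerate}[(a)]
\item If $\F\subseteq\B_r(C)$ and $\F$ misses $\Delta$ sets of $\Sp_r(C)$, then
\[|\F|\le\sum_{i=r-\ell+1}^r\binom ni-(1-O(\rho))\Delta.\]
\item If $\ell\ge2$, $\F\subseteq\B_r(C,z)$ and $\F$ misses $\Delta$ sets of the shell, then
\[|\F|\le\binom{n-1}r+\sum_{i=r-\ell+2}^r\binom ni-(1-O(\rho))\Delta.\]
\item If $\ell=1$, $\F\subseteq\B_r(C,z)$ and $\F$ has at least $h$ members in each half of the shell, then $|\F|\le N-\frac\rho4(h-e^{-r/8}N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking complements if necessary, assume that $|C|\le n/2$ in (a), and that $z\notin C$ and $|C|\le(n-1)/2$ in (b) and (c). Let $R=[n]\setminus C$ and $m=|R|$.

For $P\subseteq C$ with $s=r-|P|\ge0$, consider the \emph{slice} formed by the sets $(C\setminus P)\cup X$, $X\subseteq R$, that lie in the ball or double ball. Its layer $|X|=j$ has size $w_j=\binom mj$ for $0\le j\le s$. The double ball has one more layer, of size $w_{s+1}=\binom{m-1}s$, formed by the $(s+1)$-sets $X\ni z$. Note that $w_s\ge w_{s+1}$, that $w_{s-1}=O(\rho)\binom{m-1}s$, and that the lower layers are smaller still.

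Take a uniformly random chain $X_0\subset\dots\subset X_s$ in $R$ with $|X_j|=j$. For the double ball, extend it by adding $z$ if $z\notin X_s$, and a random new element otherwise. By symmetry the chain is uniform on every layer. So if $\F$ has $f_j$ members in layer $j$ of the slice, then $\sum_jf_j/w_j\le\ell$. Hence for every $\tau\ge0$,
\begin{equation}\label{eq:lym}
\sum_jf_j\le\ell\tau+\sum_jf_j\Big(1-\frac\tau{w_j}\Big).
\end{equation}

For (a) and (b), let $J$ index the $\ell$ largest layers, or all layers if there are fewer. Let $\tau$ be the size of the next largest layer, or $0$ if there is none. Then $\tau\le w_{s-1}$, and~\eqref{eq:lym} gives
\[
\sum_jf_j\le\sum_{j\in J}w_j-\sum_{j\in J}(w_j-f_j)\Big(1-\frac\tau{w_j}\Big).
\]
The sphere and the shell meet the slice only in layers $s$ and $s+1$. These belong to $J$ and satisfy $\tau/w_j=O(\rho)$. Summing over $P$ with Vandermonde's identity proves (a) and (b).

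For (c), take $\tau=w_s$ to get $\sum_jf_j\le w_s-f_{s+1}s/(m-s)$. The top layers of the slices make up one half of the shell. By Hoeffding's inequality~\cite{hoeffding}, at most $e^{-r/8}N$ sets in this half have $|P|>3r/4$. For the others, $s/(m-s)\ge\rho/4$. Summing over $P$ proves (c).
\end{proof}

\subsection{Even diameter, and odd diameter with longer chains}\label{subsec:even}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $d$ is even or $\ell\ge2$]
Let $M$ be the claimed value. Suppose that $\F$ is $\ell$-Sperner, has diameter at most $d$, and has $|\F|>M$.

Let $d=2r$. Take $C$ from Lemma~\ref{lem:centre} and put $\Delta=|\Sp_r(C)\setminus\F|$. By Lemma~\ref{lem:outside}, at most $\rho^{10}\Delta$ members lie outside $\B_r(C)$. Lemma~\ref{lem:inside}(a) then gives $|\F|\le M-\Delta/2+\rho^{10}\Delta\le M$, a contradiction.

Now let $d=2r+1$ and $\ell\ge2$, so that $M\ge(2-\rho)N$. By Theorem~\ref{thm:kleitman}, each parity class of $\F$ has at most $(1+O(\rho))N$ members, and so each has at least $(1-O(\rho))N$. Lemma~\ref{lem:centre} gives sets $C_0,C_1$ such that $\F$ misses only $O(\rho)N$ sets of each of $\Sp_r(C_0)$ and $\Sp_r(C_1)$. These spheres have opposite parities, so $T=C_0\triangle C_1$ has odd size.

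By Lemma~\ref{lem:outside}, all but $\rho^{10}N$ members of $\F$ lie in $\B_{r+1}(C_0)$. Hence so does more than half of $\Sp_r(C_1)$. For an $r$-set $X$, the distance from $X\triangle C_1$ to $C_0$ is $r+|T|-2|X\cap T|$. If $|T|\ge3$, this is at most $r+1$ only when $|X\cap T|\ge|T|/3$. By Markov's inequality that holds for at most $3\rho N$ sets $X$. Therefore $T=\{z\}$ for some $z$.

Each half of the shell of $\B_r(C_0,z)$ lies in one of the two spheres, so $\F$ misses $\Delta=O(\rho)N$ sets of the shell. Split $\F$ according to whether $z$ is present, and delete $z$. This gives two families on $n-1$ points, with all distances between the two at most $2r$. Apply Lemma~\ref{lem:outside} on these $n-1$ points, taking $\A$ from one family and $\OO$ from the other, and then the other way round. We find that at most $(2\rho)^{10}\Delta$ members of $\F$ lie outside the double ball. Lemma~\ref{lem:inside}(b) now gives $|\F|\le M$, a contradiction.
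\end{proof}

\subsection{Antichains of odd diameter}\label{subsec:odd}

This case is more delicate, because an extremal family need not lie in a ball of radius $r$. For example, the $r$-subsets of $[2r+1]$ can be exchanged for its $(r+1)$-subsets. We need to know that Theorem~\ref{thm:katona} has room to spare for families that are not too small. The division into heads and tails below is due to Frankl~\cite{franklshadows}.

\begin{lemma}\label{lem:slack}
Let $\HH\subseteq\binom{[n]}{r+1}$ be intersecting, with $|\HH|=\eta N$ and $\eta^{10}N\ge1$. Then $|\partial\HH|-|\HH|\ge(\rho\eta)^4N$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:katona} gives $\eta\le1$. Shifting preserves the size and the intersection property, and does not enlarge the shadow~\cite{franklshift}. So assume that $\HH$ is shifted.

Every $A\in\HH$ satisfies $|A\cap[2i+1]|\ge i+1$ for some $i\ge0$, since otherwise it shifts to both $\{2,4,\dots\}$ and $\{1,3,\dots\}$. Let $i(A)$ be the largest such $i$. With $i=i(A)$, the \emph{head} $A\cap[2i+1]$ has exactly $i+1$ elements. The \emph{tail} $A\setminus[2i+1]$ has $r-i$ elements, and the $u$-th smallest is at least $2(i+u)+2$. Divide $\HH$ into \emph{classes} according to $i(A)$ and the tail. Call a class \emph{full} if all $\binom{2i+1}{i+1}\le4^i$ heads occur.

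If $S$ arises from $A$ by deleting an element of the head, then $i(A)$ is the largest $i$ with $|S\cap[2i+1]|\ge i$. So different classes give different sets $S$. The inclusion graph between the middle layers of $2^{[2i+1]}$ is regular and connected. Hence a nonempty class gives at least as many sets $S$ as it has members, and strictly more unless it is full. Thus $|\partial\HH|-|\HH|$ is at least the number of nonempty classes that are not full.

Let $i_0=\min_{A}i(A)$. No class with $i>i_0$ is full. Indeed, a full class would put $\{i+1,\dots,2i+1\}\cup\{2i+3,2i+5,\dots\}$ in $\HH$, whereas a member with $i(A)<i$ shifts to the disjoint set $[i]\cup\{2i+2,2i+4,\dots\}$. We also have, for every $I$,
\begin{equation}\label{eq:tail}
|\{A\in\HH:i(A)\ge I\}|\le\sum_{i\ge I}4^i\binom n{r-i}\le2(8\rho)^IN.
\end{equation}
In particular $\eta\le2(8\rho)^{i_0}$, which gives $4^{i_0}\le2/\eta$. Since $\eta\ge N^{-1/10}\ge(\rho/e)^{r/10}$, it also gives $i_0\le r/2$.

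We claim that at least $\gamma N$ members have $i(A)>i_0$, where $\gamma=\rho\eta^2/8$. This is clear unless at least half of the members have $i(A)=i_0$. In that case they have at least $\eta^2N/4$ different tails, each of size at least $r/2$. The shadow of these tails has at least $\frac\rho2\cdot\eta^2N/4=\gamma N$ members. For each $T'$ in this shadow, the set $[i_0+2]\cup T'$ lies in $\HH$ by shiftedness, and its index exceeds $i_0$. This proves the claim.

Let $I$ be minimal with $2(8\rho)^I\le\gamma/2$. By~\eqref{eq:tail}, at least $\gamma N/2$ members have $i_0<i(A)<I$. Their classes have size at most $4^{I-1}\le(8\rho)^{1-I}<4/\gamma$. So there are at least $\gamma^2N/8\ge(\rho\eta)^4N$ nonempty classes that are not full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $d$ is odd and $\ell=1$]
Suppose that $\F$ is an antichain of diameter at most $2r+1$ with $|\F|>N$. By Theorem~\ref{thm:frankl} we have $n<24r^2$. So $r>1/(24\rho)$ is large, and $e^{-r/8}\le\rho$.

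Lemma~\ref{lem:centre}, applied to the larger parity class, gives $C$ with $|\F\cap\Sp_r(C)|\ge0.45N$. Taking complements if necessary, assume that $|C|\le n/2$. Put $R=[n]\setminus C$ and $\F^*=\{A\triangle C:A\in\F\}$. Let $\M$ be the family of $r$-sets not in $\F^*$, and write $|\M|=\Delta=\delta N$. Let $\HH$ and $\OO$ consist of the members of $\F^*$ of size $r+1$ and of size more than $r+1$, respectively.

The family $\HH$ is intersecting, and $\partial\HH\subseteq\M$ because sets at distance one are comparable. Lemma~\ref{lem:outside} gives $|\OO|\le(\rho\delta)^{10}N$. Lemma~\ref{lem:inside}(a) gives $N<|\F|\le N-(1-O(\rho))\Delta+|\HH|+|\OO|$, so
\begin{equation}\label{eq:H}
|\HH|\ge(1-O(\rho))\Delta.
\end{equation}

\emph{Case 1: $C=\emptyset$.} The members of size at most $r$, together with $\partial\HH$, form an antichain in $\B_r(\emptyset)$. Hence $|\F|\le N-|\partial\HH|+|\HH|+|\OO|$. If $\OO$ is empty, this contradicts Theorem~\ref{thm:katona}. Otherwise put $\eta=|\HH|/N$. By~\eqref{eq:H} we have $\eta\ge\rho\delta$, so $\eta^{10}N\ge|\OO|\ge1$. Lemma~\ref{lem:slack} gives $|\partial\HH|-|\HH|\ge(\rho^2\delta)^4N\ge|\OO|$, again a contradiction.

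\emph{Case 2: $|\HH|\ge6\rho N$.} By Theorem~\ref{thm:diversity}, some element $z$ lies in at least $5\rho N$ members of $\HH$. Let $\HH'$ consist of the members avoiding $z$. It is cross-intersecting with the link $\{H\setminus\{z\}:z\in H\in\HH\}$. Since $\binom{n-1}r-\binom{n-5}r\le4\rho N$, Theorem~\ref{thm:kk} with $i=4$ gives $|\HH'|<\binom{n-5}{r-3}=O(\rho^3)N$.

Apart from the members corresponding to $\HH'\cup\OO$, the family $\F$ lies in $\B_r(C,z)$. It has at least $5\rho N$ members in each half of the shell. Lemma~\ref{lem:inside}(c) gives $|\F|\le N-\rho^2N+O(\rho^3)N<N$, a contradiction.

\emph{Case 3: $C\ne\emptyset$ and $|\HH|<6\rho N$.} By~\eqref{eq:H}, $\Delta\le7\rho N$. Call an $(r-1)$-set $X$ \emph{bare} if $X\cup\{x\}\in\M$ for all $x\in R\setminus X$. By double counting, at most $r\Delta/(|R|-r)=O(\rho^2)N$ sets are bare. If $X$ is not bare, then $X\cup\{c\}\in\M$ for every $c\in C\setminus X$, because
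\[
(X\cup\{c\})\triangle C\subsetneq(X\cup\{x\})\triangle C\qquad\text{for all }x\in R\setminus X.
\]
Fix $k\le8$ elements of $C$. There are $(\rho-O(\rho^2))N$ sets $X$ that avoid them and are not bare. So at least $(k\rho-O(\rho^2))N$ members of $\M$ meet $C$. Since $\Delta\le7\rho N$, it follows that $|C|\le7$. Writing $\M_0$ for the members of $\M$ contained in $R$, we get
\begin{equation}\label{eq:forced}
\Delta\ge|\M_0|+|C|\rho N-O(\rho^2)N.
\end{equation}

For $P\subseteq C$ let $\HH_P=\{X\subseteq R:X\cup P\in\HH\}$. If $P\ne\emptyset$ and $X\in\HH_P$, then no member $Y\subseteq R$ of $\F^*$ contains $X$. Otherwise $(C\setminus P)\cup X\subsetneq C\cup Y$ would both lie in $\F$. We use this in two ways.

If $|P|\ge2$, then members of $\HH_P$ have size at most $r-1$, and all their $r$-supersets in $R$ lie in $\M_0$. Double counting gives $|\HH_P|=O(\rho)\Delta=O(\rho^2)N$.

If $c\in C$, then $\HH_{\{c\}}$ and $\partial\HH_\emptyset$ are disjoint subfamilies of $\M_0$. By Theorem~\ref{thm:katona}, $|\HH_\emptyset|+|\HH_{\{c\}}|\le|\M_0|$.

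Finally, the families $\HH_{\{c\}}$ are pairwise cross-intersecting. By Theorem~\ref{thm:kk}, all but the largest have size at most $\rho N$. Adding up and using~\eqref{eq:forced},
\[
|\HH|\le|\M_0|+(|C|-1)\rho N+O(\rho^2)N\le\Delta-\rho N+O(\rho^2)N.
\]
This contradicts~\eqref{eq:H}, since $\Delta\le7\rho N$.
\end{proof}

\subsection{Bounds for every $n$}\label{subsec:all}

When $d$ is close to $n$, the theorems of Sperner and Kleitman can both exceed $\binom nr$ by an unbounded factor. Applying Kleitman's theorem to a neighbourhood of the family removes this loss.

\begin{theorem}\label{thm:all}
Let $n>d$ and $r=\lfloor d/2\rfloor$.
\begin{enumerate}[(a)]
\item We have $f(n,d,1)\le22\binom nr$, and $f(n,d,\ell)\le44\sum_{i=r-\ell+1}^r\binom ni$ for every $\ell$.
\item If $d$ is even and $d\ge n-\sqrt n/3$, then $f(n,d,1)=\binom nr$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $r\ge1$. Put $N=\binom nr$ and $t=n-2r$, and let $\F$ be an antichain of diameter at most $d$.

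(a) Let $p=r/(n-r+1)$ and $h=\lfloor r/(t+1)\rfloor$. Then $p^{-h}\le e$ and $1/(1-p)<h+2$. By log-concavity, $\binom n{r+j}\le p^{-j}N$ for every integer $j$. If $4h^2>n$, then $t<r/h<2h$, and Sperner's theorem gives $|\F|\le p^{-t/2}N\le eN$. So assume that $4h^2\le n$.

The family $\Gamma_h(\F)$ has diameter at most $2(r+h)+1$, so
\[
|\Gamma_h(\F)|\le2\sum_{i\le r+h}\binom ni\le2e(h+2)N.
\]
A random maximal chain meets $\F$ at most once. If it passes through $A\in\F$, then its members within $h$ steps of $A$ lie in $\Gamma_h(\F)$. Hence
\[
|\Gamma_h(\F)|\ge\sum_{A\in\F}\binom n{|A|}^{-1}\sum_{|i|\le h}\binom n{|A|+i}\ge\frac{h+1}2|\F|.
\]
For the last step, keep the $h+1$ layers that start at $|A|$ and run towards the middle, possibly past it. Each has size at least $\frac12\binom n{|A|}$, because $\binom n{\lfloor n/2\rfloor+h}\ge(1-2h^2/n)\binom n{\lfloor n/2\rfloor}$. Thus $|\F|\le8eN<22N$.

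For general $\ell$, put $M=\sum_{i=r-\ell+1}^r\binom ni$. If $\binom n{r-\ell}\ge N/2$, then splitting into $\ell$ antichains gives $f(n,d,\ell)\le22\ell N\le44M$. Otherwise log-concavity gives $\sum_{i\le r}\binom ni\le2M$, and Theorem~\ref{thm:kleitman} gives $f(n,d,\ell)\le4M$.

(b) Let $\F'$ be the antichain of complements of members of $\F$. Its members are at distance at least $t$ from those of $\F$. Give a maximal chain weight $\binom n{|A|}$ for each of its members $A\in\F\cup\F'$. A random chain has expected weight $2|\F|$, so it suffices to show that every chain has weight at most $2N$.

A chain has at most two such members, and their sizes differ by at least $t$. We are done unless one has size $a$ with $r<a<n-r$. By symmetry, assume that the other, if present, has size at most $a-t$. The weight is then at most $\binom n{n-a}+\binom n{a-t}$, where $(n-a)+(a-t)=2r$. The sequence $\binom nk$ is concave where $(n-2k)^2\le n+2$, which includes the interval $[r-t,r+t]$. So the weight is at most $2N$.
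\end{proof}

\subsection{Bounded unions and $t$-intersecting $k$-Sperner families}\label{subsec:union}

Frankl~\cite{franklmilner} conjectured that if $n>t\ge1$ and $n+t$ is even, then a $t$-intersecting $k$-Sperner family in $2^{[n]}$ has at most $\sum_{i=0}^{k-1}\binom n{(n+t)/2+i}$ members. The case $k=1$ is Milner's theorem~\cite{milner}. Frankl proved the conjecture for $t\ge n-O(\sqrt n)$. Balogh, Linz and Patk\'os~\cite{blp} proved it for fixed $t,k$ and large $n$; see~\cite{yangzhang} for a recent account and for the odd case. After taking complements, with $t=n-2r$ and $k=\ell$, the next theorem is the whole conjecture.

\begin{theorem}\label{thm:union}
Let $n>2r$, and let $\F\subseteq2^{[n]}$ be $\ell$-Sperner with $|A\cup B|\le2r$ for all $A,B\in\F$. Then $|\F|\le\sum_{i=r-\ell+1}^r\binom ni$.
\end{theorem}

Let $V(\A)$ be the real vector space with orthonormal basis $\A$, and let $V_a=V(\binom{[n]}a)$. Let $L$ be the linear map sending a set to the sum of its subsets with one element fewer. The following is the easy direction of a theorem of Gansner and Saks (see~\cite{gansner}).

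\begin{lemma}\label{lem:kernel}
If $\D$ is a down-set and $\F\subseteq\D$ is $\ell$-Sperner, then $\dim L^\ell V(\D)\le|\D|-|\F|$.
\end{lemma}

\begin{proof}
We use induction on $\ell$; the case $\ell=0$ is trivial. Let $\A$ consist of the maximal members of $\F$, and let $\D'$ consist of the members of $\D$ containing no member of $\A$. Then $\D'$ is a down-set containing the $(\ell-1)$-Sperner family $\F\setminus\A$, and $L$ maps $V(\D'\cup\A)$ into $V(\D')$. Hence
\[
\dim L^\ell V(\D)\le\dim L^{\ell-1}V(\D')+|\D|-|\D'|-|\A|\le|\D|-|\F|.\qedhere
\]
\end{proof}

We recall the harmonic decomposition of the layers~\cite{delsarte}. For $k\le n/2$, the kernel $H_k$ of $L$ on $V_k$ has dimension $\binom nk-\binom n{k-1}$. For $h\in H_k$ define $h^{(a)}\in V_a$ by $h^{(a)}(A)=\sum_{S\subseteq A,\,|S|=k}h(S)$. Every $x\in V_a$ has a unique expansion
\[
x=\sum_{k\le\min\{a,n-a\}}x_k^{(a)},\qquad x_k\in H_k,
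\]
and its terms are orthogonal. For $g,h\in H_k$ and $k\le a\le n-k$ we have $\langle g^{(a)},h^{(a)}\rangle=\binom{n-2k}{a-k}\langle g,h\rangle$. Also $Lh^{(a)}=(n-a-k+1)h^{(a-1)}$, where $h^{(k-1)}=0$.

Define $\kappa(x,y)=\sum_{A\cap B=\emptyset}x(A)y(B)$. For $h\in H_k$ and an $a$-set $A$, inclusion--exclusion gives $\sum_{S\cap A=\emptyset}h(S)=(-1)^kh^{(a)}(A)$. Hence, for $x\in V_a$ and $y\in V_b$ with $b\le a$ and $a+b\le n$,
\begin{equation}\label{eq:kneser}
\kappa(x,y)=\sum_{k\le b}(-1)^k\binom{n-a-k}{b-k}\binom{n-2k}{a-k}\langle x_k,y_k\rangle,
\end{equation}
and none of these coefficients is zero.

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $\D$ be the down-set generated by $\F$. Its pairwise unions still have size at most $2r$. Put
\[
E_a=\{x\in V(\D)\cap V_a:L^\ell x=0\}.
\]
By Lemma~\ref{lem:kernel}, $|\F|\le\sum_{a\le2r}\dim E_a$. If $x\in E_a$, then $x_k=0$ for all $k\le a-\ell$.

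Fix $0\le b\le r$, and put $a=2r+1-b$ and $Z=\bigoplus_{b-\ell<k\le b}H_k$. The map $x\mapsto(x_k)_{b-\ell<k\le b}$ embeds $E_b$ in $Z$. We claim that it also embeds $E_a$ in $Z$.

Let $0\ne x\in E_a$, and let $k$ be minimal with $x_k\ne0$. Then $k>a-\ell>b-\ell$. The vector $L^{a-k}x$ is a nonzero multiple of $x_k$, so $x_k\in V(\D)$. By~\eqref{eq:kneser}, $\kappa(x,x_k)\ne0$. So $\D$ contains two disjoint sets of sizes $a$ and $k$. Thus $a+k\le2r$, that is, $k<b$, which proves the claim.

Since $a+b=2r+1$, members of $\D$ of sizes $a$ and $b$ always intersect. So $\kappa$ vanishes on $E_a\times E_b$. By~\eqref{eq:kneser}, the images of $E_a$ and $E_b$ in $Z$ are orthogonal for a nondegenerate bilinear form. Therefore
\[
\dim E_{2r+1-b}+\dim E_b\le\dim Z=\binom nb-\binom n{b-\ell}.
\]
Summing over $0\le b\le r$ gives the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

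Conjecture~\ref{conj:frankl} remains open for $d<n<Kd$, apart from the range in Theorem~\ref{thm:all}(b) and previously known cases. There we have it only up to a factor of $22$. We have not tried to optimize this factor or the constant $K$.

For odd $d$ and $\ell=2$, a linear lower bound on $n$ in Theorem~\ref{thm:main} is necessary. If $2r+2\le n\le3r$, then $[n]\setminus\{1\}$ can be added to the $r$-th layer and the star at $1$ on the layer above. This creates no $3$-chain and keeps the diameter at most $2r+1$; the case $n=6$, $r=2$ is Wagner's example~\cite{wagner}. So $K$ cannot be smaller than $3/2$. For even $d$ we know of no such obstruction, and Theorem~\ref{thm:union} suggests that the first formula of Theorem~\ref{thm:main} may hold for all $n>d$.

\begin{thebibliography}{99}

\bibitem{blp} J.~Balogh, W.~Linz and B.~Patk\'os, \emph{On the sizes of $t$-intersecting $k$-chain-free families}, Comb. Theory \textbf{3} (2023).

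\bibitem{delsarte} P.~Delsarte, \emph{Hahn polynomials, discrete harmonics, and $t$-designs}, SIAM J. Appl. Math. \textbf{34} (1978), 157--166.

\bibitem{franklshift} P.~Frankl, \emph{The shifting technique in extremal set theory}, Surveys in Combinatorics 1987, 81--110.

\bibitem{franklshadows} P.~Frankl, \emph{Shadows and shifting}, Graphs Combin. \textbf{7} (1991), 23--29.

\bibitem{frankldiam} P.~Frankl, \emph{Antichains of fixed diameter}, Mosc. J. Comb. Number Theory \textbf{7} (2017), 189--219.

\bibitem{franklstab} P.~Frankl, \emph{A stability result for families with fixed diameter}, Combin. Probab. Comput. \textbf{26} (2017), 506--516.

\bibitem{franklmilner} P.~Frankl, \emph{Analogues of Milner's theorem for families without long chains and of vector spaces}, European J. Combin. \textbf{93} (2021), 103279.

\bibitem{franklwang} P.~Frankl and J.~Wang, \emph{Improved bounds on the maximum diversity of intersecting families}, European J. Combin. \textbf{118} (2024), 103885.

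\bibitem{gansner} E.~R. Gansner, \emph{Acyclic digraphs, Young tableaux and nilpotent matrices}, SIAM J. Algebraic Discrete Methods \textbf{2} (1981), 429--440.

\bibitem{gxz} G.~Ge, Z.~Xu and X.~Zhao, \emph{Largest Sperner families with restricted differences}, arXiv:2607.22298.

\bibitem{harper} L.~H. Harper, \emph{Optimal numberings and isoperimetric problems on graphs}, J. Combin. Theory \textbf{1} (1966), 385--393.

\bibitem{hoeffding} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{katona} G.~O.~H. Katona, \emph{Intersection theorems for systems of finite sets}, Acta Math. Acad. Sci. Hungar. \textbf{15} (1964), 329--337.

\bibitem{katonakk} G.~O.~H. Katona, \emph{A theorem of finite sets}, Theory of Graphs, Akad\'emiai Kiad\'o, 1968, 187--207.

\bibitem{keevashlong} P.~Keevash and E.~Long, \emph{Stability for vertex isoperimetry in the cube}, J. Combin. Theory Ser. B \textbf{145} (2020), 113--144.

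\bibitem{kleitman} D.~J. Kleitman, \emph{On a combinatorial conjecture of Erd\H{o}s}, J. Combin. Theory \textbf{1} (1966), 209--214.

\bibitem{kruskal} J.~B. Kruskal, \emph{The number of simplices in a complex}, Mathematical Optimization Techniques, Univ. of California Press, 1963, 251--278.

\bibitem{problems} K.~Markstr\"om (ed.), \emph{Problem collection from the IML programme: Graphs, Hypergraphs, and Computing}, arXiv:1511.00270.

\bibitem{milner} E.~C. Milner, \emph{A combinatorial theorem on systems of sets}, J. London Math. Soc. \textbf{43} (1968), 204--206.

\bibitem{wagner} A.~Z. Wagner, \emph{Refuting conjectures in extremal combinatorics via linear programming}, J. Combin. Theory Ser. A \textbf{169} (2020), 105130.

\bibitem{williams} K.~Williams, \emph{The width of a ball in a hypercube}, preprint.

\bibitem{yangzhang} J.-B. Yang and L.~Zhang, \emph{Counterexamples to the Balogh--Linz--Patk\'os conjecture}, arXiv:2607.03026.

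\end{thebibliography}

\end{document}
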